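\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\bfseries}{\S\thesection}{10pt}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ch}{\operatorname{C}}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title{A short proof of the homological classification\\
of IR-representations of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax
\footnotetext{\textbf{Keywords:} Coxeter groups, reflection representations,
diagonal similarity, graph homology}
\footnotetext{\textbf{MSC 2020:} 20F55, 20C15}}

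\begin{abstract}
Hu classified the complex representations of a Coxeter group in which the
generators act as reflections along the vectors of a basis. The parameters are
a representation of each standard dihedral subgroup and a character of the
first homology group of a graph. We give a short, self-contained proof that
treats finite and infinite labels together. It rests on one $2\times2$ matrix
and on the fact that characters of abelian groups extend from subgroups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Coxeter system $(W,S)$ with $S$ finite. For distinct $r,t\in S$, write
$m_{rt}\in\{2,3,\dots,\infty\}$ for the order of $rt$. The geometric
representation is the basic example of a complex representation $V$ of $W$
with the following property:
\begin{equation*}
 \begin{split}
  &\text{for some basis $\{\alpha_s\mid s\in S\}$ of $V$, each $s\in S$
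   sends $\alpha_s$ to $-\alpha_s$}\\
  &\text{and fixes a hyperplane pointwise.}
 \end{split}\tag{IR}
\end{equation*}
Following Hu \cite{Hu21}, we call such a $V$ an \emph{IR-representation}. The
main theorem of \cite{Hu21} describes the isomorphism classes. One chooses a
two-dimensional representation of each subgroup $\langle r,t\rangle$ from an
explicit list. These choices determine a graph $\widetilde G$, and the only
remaining invariant is a character of $\Ho_1(\widetilde G)$.

The purpose of this note is to give a simpler proof of that theorem. An
IR-representation is recorded by the numbers $c_{rt}$ in
$r\cdot\alpha_t=\alpha_t+c_{rt}\alpha_r$. We write each nonzero pair
$(c_{rt},c_{tr})$, in a unique way, as a normal form twisted by a scalar. The
Coxeter relations constrain only the normal forms. Isomorphisms change only
the scalars, and they change them by a coboundary. The theorem follows at once.

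The proof in \cite{Hu21} uses the lists of representations of the dihedral
groups, Schur's lemma, a common fixed vector in each three-dimensional
coordinate subspace, an auxiliary Coxeter group, a basis of $\Ho_1$ coming
from a spanning forest, and a path-independence computation. It is carried out
for finite labels and then adapted to infinite ones. The expanded account
\cite{Hu23} is built on the same preliminaries. Before that, Zara \cite{Zara}
had treated irreducible systems with finite labels, for representations that
preserve the order of every $rt$, by means of rooted spanning trees and
traces. None of these tools is needed below. In particular, no path, circuit
or tree occurs in the proof.

The ingredients that we do use are classical, and our contribution is the
reduction of the full theorem to them. The description of reflection groups by
Cartan matrices up to rescaling, and the analysis of a pair of reflections, go
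back to Vinberg \cite{Vin}. Versions of Lemma~\ref{lem-pair} appear in
\cite[\S2]{Vin}, \cite[\S4.1]{BB} and \cite{Zara}, and the geometric sum in
our proof of it is a standard device. Diagonal similarity of matrices was
characterized by flows on graphs by Saunders and Schneider \cite{SS}, and
Lemma~\ref{lem-char} is the universal coefficient theorem for a graph.
Twisting the geometric representation by edge weights is the subject of
\cite{BCNS}. More recently, the Coxeter relations have been verified in wider
settings by longer arguments: by Hazi \cite[\S1]{Hazi} over integral domains,
using two-colored quantum numbers, and by Chen \cite{Chen} for Hecke algebra
modules built from quiver representations.

In \S\ref{sec-pre} we prove the two elementary lemmas just mentioned. The
classification is stated and proved in \S\ref{sec-IR}, and \S\ref{sec-eg}
illustrates it. The proofs do not rely on any of the works cited above.

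\section{Preliminaries on dihedral groups and graphs}\label{sec-pre}

Vector spaces are complex, and a \emph{character} of an abelian group is a
homomorphism to $\CC^\times$. A \emph{reflection along} a nonzero vector
$\alpha$ is a linear map that negates $\alpha$ and fixes a hyperplane
pointwise. Equivalently, it has the form $v\mapsto v+f(v)\alpha$ for a linear
form $f$ with $f(\alpha)=-2$, the hyperplane being $\ker f$. It is an
involution with $(-1)$-eigenspace $\CC\alpha$.

\medskip\noindent\textbf{Normal forms.}
Let $\CC^\times$ act on $\CC^2$ by
\[
  a*(x,y):=(a^{-1}x,\;ay).
\]
The orbits are the hyperbolas $xy=z$ with $z\ne0$, the two punctured axes, and
the origin. Away from the origin the action is free. Fix a square root $u(z)$
of each $z\in\CC$, positive when $z$ is positive. Then
\[
  P_\infty:=\{(1,0),\,(0,1)\}\cup\{(u(z),u(z))\mid z\in\CC\}
\]
meets every orbit exactly once. Its point in the orbit of $(x,y)$ is the
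\emph{normal form} of $(x,y)$. For an integer $m\ge2$, put
\[
  P_m:=\Bigl\{\Bigl(2\cos\frac{k\pi}{m},\,2\cos\frac{k\pi}{m}\Bigr)
  \Bigm| k\in\mathbb Z,\ 1\le k\le\frac m2\Bigr\}\subset P_\infty .
\]

\medskip\noindent\textbf{Pairs of reflections.}
Let $r,t$ be reflections of a space $V$ along linearly independent vectors
$\alpha_r,\alpha_t$. Define $x,y\in\CC$ by
\begin{equation}\label{eq-xy}
  r\cdot\alpha_t=\alpha_t+x\alpha_r,\qquad t\cdot\alpha_r=\alpha_r+y\alpha_t .
\end{equation}

\begin{Lemma}\label{lem-pair}
Let $m\ge2$ be an integer. Then $(rt)^m=1$ on $V$ if and only if the normal
form of $(x,y)$ lies in $P_m$.
\end{Lemma}

\begin{proof}
The condition on the normal form says that one of the following holds:
\begin{enumerate}
\item[(a)] $xy=4\cos^2(k\pi/m)$ for an integer $k$ with $0<k<m/2$;
\item[(b)] $x=y=0$ and $m$ is even.
\end{enumerate}
Put $g=rt$ and $U=\CC\alpha_r\oplus\CC\alpha_t$. Since $g-1=(r-1)t+(t-1)$, we
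have $(g-1)V\subseteq U$. The matrix of $g$ on $U$ is
\[
  M=\begin{pmatrix}xy-1&-x\\ y&-1\end{pmatrix},
  \qquad \det M=1,\qquad \operatorname{tr}M=xy-2 .
\]

Suppose $g^m=1$. Then $M$ is diagonalizable, with eigenvalues
$e^{\pm2k\pi i/m}$ for an integer $0\le k\le m/2$. If $0<k<m/2$, the trace
gives (a). Otherwise $M$ is scalar. Then $x=y=0$, so $M=-1$ and $m$ is even,
which is (b).

Conversely, in case (a) $M$ has the distinct eigenvalues $e^{\pm2k\pi i/m}$,
and in case (b) $M=-1$. In both cases $M^m=1$ and $M-1$ is invertible, so
$1+g+\dots+g^{m-1}$ vanishes on $U$. Hence
\[
  g^m-1=(1+g+\dots+g^{m-1})(g-1)=0\quad\text{on } V. \qedhere
\]
\end{proof}

\noindent\textbf{Graphs and characters.}
Let $G$ be a graph on the vertex set $S$, without loops or multiple edges. Let
$\Ch_0(G)$ be the free abelian group on $S$. Let $\Ch_1(G)$ be the abelian
group generated by the oriented edges $(r,t)$, subject to $(t,r)=-(r,t)$. The
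boundary map is $\partial(r,t)=t-r$, and $\Ho_1(G)=\ker\partial$.

\begin{Lemma}\label{lem-char}
Every character of $\Ho_1(G)$ extends to $\Ch_1(G)$. Two characters
$\theta,\theta'$ of $\Ch_1(G)$ agree on $\Ho_1(G)$ if and only if
$\theta'=(\lambda\circ\partial)\,\theta$ for a character $\lambda$ of
$\Ch_0(G)$.
\end{Lemma}

\begin{proof}
A character $\psi$ of a subgroup $A$ of a finitely generated abelian group
extends to the whole group. Indeed, adjoin the generators $b$ one at a time.
If $n\ge1$ is least with $nb\in A$, send $b$ to an $n$th root of $\psi(nb)$;
if there is no such $n$, send $b$ to $1$. This gives the first assertion.

The character $\theta'/\theta$ is trivial on $\ker\partial$ if and only if it
equals $\lambda\circ\partial$ for a character $\lambda$ of
$\operatorname{im}\partial$. Any such $\lambda$ extends to $\Ch_0(G)$, which
gives the second assertion.
\end{proof}

\section{Classification of IR-representations}\label{sec-IR}

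A \emph{type} is a family $\delta=(\delta_{rt})_{r\ne t\in S}$ with
$\delta_{rt}\in P_{m_{rt}}$, in which $\delta_{tr}$ is obtained from
$\delta_{rt}$ by exchanging the coordinates. Through \eqref{eq-xy}, the pairs
$\delta_{rt}$ and $\delta_{tr}$ name the same two-dimensional representation
of $\langle r,t\rangle$. Let $\widetilde G_\delta$ be the graph on $S$ in
which $r$ and $t$ are adjacent when $\delta_{rt}\ne(0,0)$.

For an array $c=(c_{rt})_{r\ne t\in S}$ of complex numbers, let $V(c)$ be the
space $\bigoplus_{s\in S}\CC\alpha_s$ equipped with the reflections
\[
  r\cdot\alpha_r=-\alpha_r,\qquad
  r\cdot\alpha_t=\alpha_t+c_{rt}\alpha_r\quad(t\ne r).
\]
Call $c$ \emph{admissible} if these reflections define an action of $W$. Every
reflection along $\alpha_r$ has the displayed form, so up to isomorphism the
IR-representations are exactly the $V(c)$ with $c$ admissible.

Given a type $\delta$ and a character $\theta$ of
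$\Ch_1(\widetilde G_\delta)$, define an array $c=c(\delta,\theta)$ by
\begin{equation}\label{eq-factor}
  (c_{rt},c_{tr})=
  \begin{cases}
    \theta(r,t)*\delta_{rt},&\text{if $\{r,t\}$ is an edge of
      $\widetilde G_\delta$,}\\
    (0,0),&\text{otherwise.}
  \end{cases}
\end{equation}
The formulas for $(r,t)$ and $(t,r)$ agree, because exchanging the coordinates
turns the action of $a$ into that of $a^{-1}$.

\begin{Lemma}\label{lem-factor}
The map $(\delta,\theta)\mapsto c(\delta,\theta)$ is a bijection onto the set
of admissible arrays.
\end{Lemma}

\begin{proof}
Reflections are involutions. So, by Lemma~\ref{lem-pair}, an array $c$ is
admissible if and only if the normal form of $(c_{rt},c_{tr})$ lies in
$P_{m_{rt}}$ for all $r\ne t$; this is no condition when $m_{rt}=\infty$. In
particular, every $c(\delta,\theta)$ is admissible.

Now let $c$ be admissible. Equation \eqref{eq-factor} forces $\delta_{rt}$ to
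be the normal form of $(c_{rt},c_{tr})$. These normal forms constitute a type,
since $P_\infty$ is stable under exchange of coordinates. Off the edges,
\eqref{eq-factor} holds because the origin is an orbit. On an edge, it holds
for exactly one $\theta(r,t)\in\CC^\times$ because the action is free. This
uniqueness gives $\theta(t,r)=\theta(r,t)^{-1}$, so $\theta$ is a character of
$\Ch_1(\widetilde G_\delta)$.
\end{proof}

\begin{Theorem}[{Hu \cite[\S4 and \S7]{Hu21}}]\label{thm-IR}
For any Coxeter system $(W,S)$ of finite rank, the rule
$V(c(\delta,\theta))\mapsto
\bigl(\delta,\theta|_{\Ho_1(\widetilde G_\delta)}\bigr)$
defines a bijection from the set of isomorphism classes of IR-representations
of $W$ onto
\[
  \bigl\{(\delta,\chi)\bigm| \text{$\delta$ is a type and $\chi$ is a
  character of $\Ho_1(\widetilde G_\delta)$}\bigr\}.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem-factor}, every IR-representation is isomorphic to some
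$V(c(\delta,\theta))$. Let $c=c(\delta,\theta)$ and $c'=c(\delta',\theta')$.
An isomorphism $V(c)\to V(c')$ respects the $(-1)$-eigenspace of each
$s\in S$, so it has the form $\alpha_s\mapsto\lambda(s)\alpha_s$ with
$\lambda(s)\in\CC^\times$. A map of this form commutes with the generators if
and only if $\lambda(r)c_{rt}=\lambda(t)c'_{rt}$ for all $r\ne t$, that is,
\[
  (c'_{rt},c'_{tr})=\frac{\lambda(t)}{\lambda(r)}*(c_{rt},c_{tr})
  \qquad\text{for all } r\ne t.
\]
View $\lambda$ as a character of $\Ch_0(\widetilde G_\delta)$. The condition
then reads $c'=c\bigl(\delta,(\lambda\circ\partial)\,\theta\bigr)$. By
Lemma~\ref{lem-factor}, this means that $\delta'=\delta$ and
$\theta'=(\lambda\circ\partial)\,\theta$.

By Lemma~\ref{lem-char}, therefore, $V(c)\simeq V(c')$ if and only if
$\delta=\delta'$ and $\theta,\theta'$ agree on $\Ho_1(\widetilde G_\delta)$.
So the rule is well defined and injective. It is surjective because, by the
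same lemma, every $\chi$ extends to some $\theta$.
\end{proof}

\begin{Remark}
The parameters and the bijection are those of \cite{Hu21}. There the elements
of $P_m$ are called $\rho_k$, and the elements $(1,0)$, $(0,1)$, $(u(z),u(z))$
of $P_\infty$ are called $\varrho_r^t$, $\varrho_t^r$, $\varrho_z$. If all
labels are finite, a type is just a family of integers
$1\le k_{rt}=k_{tr}\le m_{rt}/2$, and we obtain the statement in
\cite[\S4]{Hu21}.

Hu defines $\widetilde G$ as the graph of an auxiliary Coxeter matrix
$(\widetilde m_{rt})$. One has $\widetilde m_{rt}=2$ exactly for
$\rho_{m_{rt}/2}$ and $\varrho_0$, that is, when $\delta_{rt}=(0,0)$. Hence
$\widetilde G=\widetilde G_\delta$ as unlabelled graphs. Finally,
$\theta(r,t)$ is the ratio $a_t^r/a_r^t$ of \cite{Hu21}.
\end{Remark}

\begin{Remark}
The finiteness of $S$ was used only to extend characters one generator at a
time. With Zorn's lemma in place of that induction, the same proof gives
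Theorem~\ref{thm-IR} in arbitrary rank.
\end{Remark}

\section{Examples}\label{sec-eg}

In both examples the generators are numbered, and we write $i$ for $s_i$.

\begin{Example}[{cf.\ \cite[\S8]{Hu21}}]
Let $(W,S)$ be of type $\widetilde{\mathsf A}_n$ with $n\ge2$, with generators
$0,1,\dots,n$ in cyclic order. Since $P_2=\{(0,0)\}$ and $P_3=\{(1,1)\}$,
there is only one type. The group $\Ho_1$ of its graph is freely generated by
$(0,1)+\dots+(n-1,n)+(n,0)$. For $x\in\CC^\times$, take $c_{0n}=x$ and
$c_{n0}=x^{-1}$. Take $c_{ij}=1$ for the other adjacent pairs, and $c_{ij}=0$
for the rest. Then $\chi$ sends the generator to $x$, so these $V(c)$
represent each isomorphism class exactly once. The value $x=1$ gives the
geometric representation.
\end{Example}

\begin{Example}
Let $S=\{1,2,3\}$, with all labels infinite. For $x\in\CC^\times$, put
$c_{12}=c_{23}=1$, $c_{13}=x$ and $c_{21}=c_{32}=c_{31}=0$. Then
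$\delta_{12}=\delta_{23}=\delta_{13}=(1,0)$, the graph is a triangle, and
$\chi\bigl((1,2)+(2,3)+(3,1)\bigr)=x$. Different values of $x$ therefore give
non-isomorphic representations.

On the other hand, every cyclic product $c_{i_1i_2}c_{i_2i_3}\cdots
c_{i_ki_1}$ vanishes. Moreover, $W$ acts by upper triangular matrices whose
diagonals do not depend on $x$. Thus neither cyclic products, as in
\cite{Vin}, nor traces, as in \cite{Zara}, separate all IR-representations
once infinite labels are allowed.
\end{Example}

\end{document}
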